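\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{proposition}[theorem]{Proposition}
  \newtheorem{lemma}[theorem]{Lemma}
  \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
  \newtheorem{definition}[theorem]{Definition}
  \newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
  \newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Sym{\mathfrak{S}}
\def\B{\mathcal{B}}
\def\W{\mathcal{W}}
\def\des{\mathrm{des}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}

\title{Decreasing runs and faces of chordal nestohedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the formulas of Postnikov, Reiner,
and Williams which express the $h$-vector and the $\gamma$-vector of a chordal
nestohedron in terms of descents of $\B$-permutations.

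The two formulas are the cases $s=0$ and $s=t$ of one identity, in which a
permutation is weighted by the lengths of its decreasing runs.  The identity
follows by comparing two recurrences.  One comes from the faces of a Minkowski
sum, and the other from shortening the last run of a word.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Nestohedra are simple polytopes, introduced in \cite{FS, Post}, whose best known
examples are permutohedra and associahedra.  Postnikov, Reiner, and Williams
\cite{PRW} singled out the class of {\it chordal\/} nestohedra, and showed that
their $h$- and $\gamma$-vectors count permutations by descents.  In particular,
these $\gamma$-vectors are nonnegative, as Gal's conjecture \cite{Gal} predicts.
This paper gives a simpler proof of their theorem.

The proof in \cite{PRW} has two stages.  The $h$-polynomial is first written as
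a sum over certain rooted trees, whose descents are matched with those of their
lexicographically minimal linear extensions.  The resulting permutations are
then divided into classes by {\it $\B$-hops}, which generalize the operations
of \cite{FoataStrehl, SWG}.  The delicate steps are to show that the hops exist
and that they commute.

Several later papers treat larger classes of objects.  Volodin \cite{Volodin}
proved Gal's conjecture for all flag nestohedra, and Aisbett \cite{Aisbett}
realized their $\gamma$-vectors as $f$-vectors of simplicial complexes.  Coron,
Ferroni, and Li \cite{CFL} found a descent formula for the $\gamma$-vectors of
{\it complete built matroids}, a class which contains the chordal nestohedra.
Their formula is a sum over maximal nested sets, obtained by grouping the
monomials in the basis of the Chow ring from \cite{FY}.  Xiong \cite{Xiong}
extended it to arbitrary building sets.  The proof below works directly with
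permutations, and needs no trees, nested sets, Chow rings, or group actions.

\medskip

To state the theorem, we fix some terminology.  A {\it building set\/} on
$[n]=\{1,\dots,n\}$ is a family $\B$ of nonempty subsets of $[n]$ that includes
the singletons, and includes $I\cup J$ whenever $I,J\in\B$ intersect.  It is
{\it connected\/} if $[n]\in\B$, and it is {\it chordal\/} if
\begin{equation}
\label{eq:chordal}
\{i\in I\mid i\geq a\}\in\B \qquad\text{whenever } a\in I\in \B.
\end{equation}
Let $\Delta_I\subset\R^n$ be the convex hull of the basis vectors $e_i$,
$i\in I$.  The {\it nestohedron\/} of $\B$ is the Minkowski sum
$P_\B=\sum_{I\in\B}y_I\Delta_I$, where the $y_I$ are any positive numbers.

The {\it $f$-polynomial\/} of a polytope is $f(t)=\sum_F t^{\dim F}$, summed
over its nonempty faces, and the {\it $h$-polynomial\/} is $h(t)=f(t-1)$.  For
connected $\B$ one has $\dim P_\B=n-1$.  The {\it $\gamma$-polynomial\/}
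$\gamma_\B(t)=\sum_i\gamma_i\,t^i$ is then defined by expanding the
$h$-polynomial of $P_\B$ as
$$
h_\B(t)=\sum_{0\leq i\leq (n-1)/2}\gamma_i\,t^i(1+t)^{n-1-2i}.
$$
Such an expansion is unique, and its existence will come out of the proof.

A permutation $w=w_1\cdots w_n$ of $[n]$ is a {\it $\B$-permutation\/} if, for
every $i$, some member of $\B$ inside $\{w_1,\dots,w_i\}$ contains $w_i$ as well
as $\max(w_1,\dots,w_i)$.  Write $\Sym_n(\B)$ for the set of these.  Let
$\des(w)$ count the indices $i<n$ with $w_i>w_{i+1}$.  Let $\widehat{\Sym}_n$
consist of the permutations having neither a {\it double descent\/}
$w_i>w_{i+1}>w_{i+2}$ nor a {\it final descent\/} $w_{n-1}>w_n$.

\begin{theorem}
\label{th:main}
{\rm \cite[Theorem~1.1]{PRW}} \
If $\B$ is a connected chordal building set on $[n]$, then
$$
h_\B(t)=\sum_{w\in\Sym_n(\B)}t^{\des(w)}
\qquad\text{and}\qquad
\gamma_\B(t)=\sum_{w\in\Sym_n(\B)\cap\widehat{\Sym}_n}t^{\des(w)}.
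$$
\end{theorem}

We prove a formula for $h_\B(t)$ that contains a free parameter $s$
(Theorem~\ref{th:runs}), and then set $s=0$ and $s=t$.

The ingredients have the following sources.  The recurrence for face numbers is
Postnikov's \cite[Theorem~7.11]{Post}; we prove it directly from the Minkowski
sum.  Cutting a monotone word off the end of a permutation is the classical idea
behind the run theorem of Gessel \cite[Theorem~5.2]{Gessel} and of Jackson and
Aleliunas \cite{JA}; see also \cite[Theorem~11]{GZ}.  Our one use of chordality
rests on the same observation as \cite[Lemma~11.8]{PRW}.  At $s=t$, the
auxiliary polynomial $g_S$ below is the $h$-polynomial of an extended nestohedron
\cite{DMWXYY}, and for the permutohedron it is a binomial Eulerian polynomial
\cite{SW}.  Pairs of expansions without double descents, like ours for $h$ and
$g$, are also known for Chow and augmented Chow polynomials \cite{FMV, Stump}.
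What we add is that the run method applies to $\B$-permutations, and that it
meets Postnikov's recurrence through the binomial theorem.

\medskip

The sections are arranged as follows.

Section~\ref{sec:faces} derives a pair of identities for face numbers, valid for
every building set.  Section~\ref{sec:runs} derives a pair of the same shape for
$\B$-permutations when $\B$ is chordal.  Section~\ref{sec:gamma} subtracts one
pair from the other, which completes the proof.

Section~\ref{sec:examples}, which the proof does not need, contains an example
and two further consequences.

\section{Face numbers of nestohedra}
\label{sec:faces}

This section contains all of the geometry that we use.  Here $\B$ is an
arbitrary building set on $[n]$.

\subsection{Postnikov's recurrence}

The {\it components\/} of a set $S\subseteq[n]$ are the maximal members of $\B$
contained in $S$.  By the building set axioms they partition $S$, and each
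member of $\B$ contained in $S$ lies in one of them.  For $S\neq\emptyset$, let
$C(S)$ be the component that contains $\max S$.

Let $f_S$ and $h_S$ be the $f$- and $h$-polynomials of
$$
P_S:=\sum_{I\in\B,\ I\subseteq S}y_I\Delta_I\ \subset\ \R^S .
$$
Thus $P_\emptyset$ is a point, $h_\emptyset=1$, and $h_{[n]}=h_\B$.

\begin{proposition}
\label{prop:Postnikov}
{\rm (cf.~\cite[Theorem~7.11]{Post})}
\begin{enumerate}
\item If $C$ is a component of $S$, and $L\subseteq C$ and
$M\subseteq S\setminus C$, then $h_{L\cup M}=h_L\,h_M$.
\item If $C\in\B$, then
$\sum_{L\subseteq C}(t-1)^{|C\setminus L|}\,h_L=t\,h_C$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A member of $\B$ inside $L\cup M$ lies in $L$ or in $M$, so
$P_{L\cup M}=P_L\times P_M$.

(2) Let $F$ be the face of $P_C$ that maximizes a linear form
$\sum_{i\in C}\lambda_ix_i$, and let $K\subseteq C$ be the set of indices where
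$\lambda_i$ is largest.  A sum of points, one from each summand of $P_C$,
maximizes a linear form exactly when each of its terms does.  Hence $F$ is a sum
of faces of the summands, and these faces are determined by $F$.  The summand
$y_C\Delta_C$ contributes $y_C\Delta_K$, so $F$ determines $K$.

A summand $y_I\Delta_I$ with $I\cap K\neq\emptyset$ contributes
$y_I\Delta_{I\cap K}$.  These contributions add up to a polytope
$Q_K\subset\R^K$ that depends only on $K$.  Its dimension is $|K|-1$, because
it has $y_C\Delta_K$ as a summand and the coordinate sum is constant on it.  The
other summands of $P_C$ add up to $P_{C\setminus K}$.  So $F=Q_K\times F'$,
where $F'$ is the face of $P_{C\setminus K}$ that maximizes
$\sum_{i\in C\setminus K}\lambda_ix_i$.  Every nonempty $K$ occurs with every
face $F'$, since one may give the $\lambda_i$, $i\in K$, a large common value.
Therefore
$$
f_C(t)=\sum_{\emptyset\neq K\subseteq C}t^{|K|-1}f_{C\setminus K}(t).
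$$
Replace $t$ by $t-1$, multiply by $t-1$, and add $h_C$ to both sides.
\end{proof}

\subsection{A binomial transform}

Let $s$ be a second indeterminate, and put
$$
g_S:=\sum_{L\subseteq S}s^{|S\setminus L|}\,h_L\ \in\ \Z[s,t].
$$

\begin{lemma}
\label{lem:faces}
For nonempty $S\subseteq[n]$ and $C=C(S)$, one has
$$
\sum_{K\subseteq C}(-s)^{|K|}g_{S\setminus K}=g_{S\setminus C}\,h_C,
\qquad
\sum_{K\subseteq C}(t-1-s)^{|K|}g_{S\setminus K}=t\,g_{S\setminus C}\,h_C.
$$
\end{lemma}

\begin{proof}
Proposition~\ref{prop:Postnikov}(1) gives
$g_{S\setminus K}=g_{S\setminus C}\,g_{C\setminus K}$ for $K\subseteq C$.  By
the binomial theorem,
$$
\sum_{K\subseteq C}z^{|K|}g_{C\setminus K}
=\sum_{L\subseteq C}(z+s)^{|C\setminus L|}\,h_L .
$$
This is $h_C$ for $z=-s$, and it is $t\,h_C$ for $z=t-1-s$ by
Proposition~\ref{prop:Postnikov}(2).
\end{proof}

\section{$\B$-permutations and their runs}
\label{sec:runs}

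This section proves the counterpart of Lemma~\ref{lem:faces} for permutations.
From now on $\B$ is chordal.

\subsection{Appending a decreasing word}

\begin{definition}
For $S\subseteq[n]$, let $\W(S)$ be the set of orderings $w_1\cdots w_m$ of $S$
such that $w_i\in C(\{w_1,\dots,w_i\})$ for all $i$.  In particular,
$\W(\emptyset)$ consists of the empty word, and $\W([n])=\Sym_n(\B)$.
\end{definition}

\begin{lemma}
\label{lem:append}
Let $w=uv$ be an ordering of a nonempty set $S$, where $v$ is a decreasing word
with set of letters $K$.  Then $w\in\W(S)$ if and only if
$u\in\W(S\setminus K)$ and $K\subseteq C(S)$.
\end{lemma}

\begin{proof}
Let $a\in K$, and let $T$ be the set of letters of $w$ up to and including $a$.
It is enough to show that $a\in C(T)$ if and only if $a\in C(S)$.  All letters
after $a$ are smaller than $a$, so $T$ contains every element of $S$ that is at
least $a$.  In particular $\max T=\max S$, and hence $C(T)\subseteq C(S)$.
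Conversely, let $a\in C(S)$.  By \eqref{eq:chordal}, the set
$\{i\in C(S)\mid i\geq a\}$ belongs to $\B$.  It lies in $T$ and contains $a$
and $\max T$, so $a\in C(T)$.
\end{proof}

\subsection{Run weights}

The {\it runs\/} of a word are its maximal decreasing blocks of consecutive
letters.  For instance, $41\,|\,532\,|\,6$ has runs of lengths $2,3,1$.  Set
$$
r_0=1,\qquad r_1=1+s,\qquad r_\ell=t\,(t-s)^{\ell-2}\quad\text{for }\ell\geq2.
$$

\begin{definition}
Writing $\ell_1,\dots,\ell_p$ for the lengths of the runs of $w$ from left to
right, let
$$
G_S:=\sum_{w\in\W(S)}r_{\ell_1}\cdots r_{\ell_p},
\qquad
H_S:=\sum_{w\in\W(S)}r_{\ell_1}\cdots r_{\ell_{p-1}}\,(t-s)^{\ell_p-1}.
$$
Here $G_\emptyset=1$, and $H_S$ is defined only for $S\neq\emptyset$.
\end{definition}

\begin{lemma}
\label{lem:runs}
For nonempty $S\subseteq[n]$ and $C=C(S)$, one has
$$
\sum_{K\subseteq C}(-s)^{|K|}G_{S\setminus K}=H_S,
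\qquad
\sum_{K\subseteq C}(t-1-s)^{|K|}G_{S\setminus K}=t\,H_S.
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:append}, choosing $K\subseteq C$ and $u\in\W(S\setminus K)$
amounts to choosing $w\in\W(S)$ and deleting its last $k=|K|$ letters, where
$0\leq k\leq\ell_p$.  The deletion shortens the last run to length $\ell_p-k$
and leaves the others alone.  Hence
$$
\sum_{K\subseteq C}z^{|K|}G_{S\setminus K}
=\sum_{w\in\W(S)}r_{\ell_1}\cdots r_{\ell_{p-1}}\,c_{\ell_p}(z),
\qquad\text{where } c_\ell(z):=\sum_{k=0}^{\ell}z^k\,r_{\ell-k}.
$$
One has $c_1(z)=1+s+z$, and $c_\ell(z)=t(t-s)^{\ell-2}+z\,c_{\ell-1}(z)$ for
$\ell\geq2$.  Induction on $\ell\geq1$ now gives
$c_\ell(-s)=(t-s)^{\ell-1}$ and $c_\ell(t-1-s)=t\,(t-s)^{\ell-1}$.
\end{proof}

\section{$h$-vectors and $\gamma$-vectors of chordal nestohedra}
\label{sec:gamma}

This section compares Lemmas~\ref{lem:faces} and~\ref{lem:runs} and deduces
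Theorem~\ref{th:main}.

\begin{theorem}
\label{th:runs}
Let $\B$ be a chordal building set on $[n]$.  For every nonempty
$S\subseteq[n]$, with $C=C(S)$, one has $G_S=g_S$ and
$H_S=g_{S\setminus C}\,h_C$.  In particular, if $\B$ is connected, then
\begin{equation}
\label{eq:master}
h_\B(t)=\sum_{w\in\Sym_n(\B)}r_{\ell_1}\cdots r_{\ell_{p-1}}\,(t-s)^{\ell_p-1}.
\end{equation}
\end{theorem}

\begin{proof}
Use induction on $|S|$, starting from $G_\emptyset=g_\emptyset=1$.  Subtract
the identities of Lemma~\ref{lem:faces} from those of Lemma~\ref{lem:runs}.
The terms with $K\neq\emptyset$ cancel by induction, leaving
$$
G_S-g_S=H_S-g_{S\setminus C}\,h_C
\qquad\text{and}\qquad
G_S-g_S=t\,(H_S-g_{S\setminus C}\,h_C).
$$
A polynomial that equals $t$ times itself is zero, so both differences vanish.
For \eqref{eq:master}, take $S=C=[n]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
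Put $s=0$ in \eqref{eq:master}.  Every run of length $\ell$ gets the weight
$t^{\ell-1}$, so $w$ gets the weight $t^{\des(w)}$.  This is the formula for
$h_\B(t)$.

Put $s=t$ instead.  Then $w$ gets the weight zero unless its runs have length at
most $2$ and its last run has length $1$, that is, unless
$w\in\widehat{\Sym}_n$.  In that case $w$ has $\des(w)$ runs of length $2$, each
of weight $t$.  Apart from the last run, it has $n-1-2\,\des(w)$ runs of length
$1$, each of weight $1+t$.  Thus
$$
h_\B(t)=\sum_{w\in\Sym_n(\B)\cap\widehat{\Sym}_n}
t^{\des(w)}(1+t)^{n-1-2\,\des(w)},
$$
which is the formula for $\gamma_\B(t)$.
\end{proof}

\begin{remark}
The weights $r_\ell$ need not be guessed.  To match Lemma~\ref{lem:faces}, one
asks that $r_0=1$ and $c_\ell(t-1-s)=t\,c_\ell(-s)$ for all $\ell\geq1$.  This
forces
$$
\sum_{\ell\geq0}r_\ell\,q^\ell=\frac{(1+sq)\,(1+(1+s-t)q)}{1-(t-s)q}.
$$
At $s=t$ the series is the quadratic polynomial $(1+tq)(1+q)$, which is why
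double descents disappear.
\end{remark}

\section{An example and two consequences}
\label{sec:examples}

This section illustrates Theorem~\ref{th:runs} and recovers two more known
results from it.  The building set $\B$ is connected and chordal.

\subsection{The stellohedron}

\begin{example}
Let $\B$ consist of the singletons in $[4]$ and all subsets that contain $4$.
The $\B$-permutations are those in which the letters before $4$ increase.  With
$x=1+s$ and $y=t-s$, their weights in \eqref{eq:master} are as follows.
$$
\begin{array}{lc@{\qquad\qquad}lc}
1234 & x^3 & 4321 & y^3\\
1243,\ 1342,\ 2341 & x^2y & 1423,\ 2413,\ 3412,\ 4123 & tx\\
1432,\ 2431,\ 3421 & xy^2 & 4132,\ 4213,\ 4231,\ 4312 & ty
\end{array}
$$
The total is $(x+y)^3+4t(x+y)=1+7t+7t^2+t^3$, and $\gamma_\B(t)=1+4t$.
\end{example}

\subsection{Valleys and slopes}

Set $w_0=w_{n+1}=0$.  Let $v(w)$, $a(w)$, and $d(w)$ count the indices $i\in[n]$
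with $w_{i-1}>w_i<w_{i+1}$, with $w_{i-1}<w_i<w_{i+1}$, and with
$w_{i-1}>w_i>w_{i+1}$, respectively.  For the permutohedron, the joint
distribution of these statistics goes back to Carlitz and Scoville \cite{CS}.
The next formula also follows from the hops of \cite{PRW}.  We obtain it without
constructing the partition of $\Sym_n(\B)$ that the hops provide.

\begin{corollary}
For independent variables $t,x,y$, one has
$$
\sum_{w\in\Sym_n(\B)}t^{v(w)}x^{a(w)}y^{d(w)}
=\sum_i\gamma_i\,t^i(x+y)^{n-1-2i}.
$$
\end{corollary}

\begin{proof}
Reading $w$ run by run, one sees that its weight in \eqref{eq:master} is
$t^{v(w)}(1+s)^{a(w)}(t-s)^{d(w)}$, and that $2v(w)+a(w)+d(w)=n-1$.  So the
formula holds on the plane $x+y=1+t$, and both sides are multiplied by $c^{n-1}$
under $(t,x,y)\mapsto(c^2t,cx,cy)$.  If $0<4t<(x+y)^2$, then
$c(x+y)=1+c^2t$ for some real $c\neq0$.  The two polynomials therefore agree on
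a nonempty open subset of $\R^3$.
\end{proof}

\subsection{Extended nestohedra}

Dao, Meng, Wellman, Xu, Yost-Wolff, and Yu \cite{DMWXYY} showed that the
$n$-dimensional {\it extended nestohedron\/} of $\B$ has $h$-polynomial
$\sum_{L\subseteq[n]}t^{n-|L|}h_L$.  This is $g_{[n]}$ at $s=t$.  So the
equality $g_{[n]}=G_{[n]}$ gives the following form of their formula for its
$\gamma$-vector, which they proved by adapting the hops.

\begin{corollary}
{\rm (cf.~\cite[\S6.3]{DMWXYY})} \
One has
$$
\sum_{L\subseteq[n]}t^{n-|L|}\,h_L=\sum_w t^{\des(w)}(1+t)^{n-2\,\des(w)},
$$
where $w$ ranges over the $\B$-permutations without double descents, a final
descent being allowed.
\end{corollary}

\end{document}
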